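\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}

\title{A short proof of the criterion for rays landing together}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a polynomial with locally connected Julia set, Zeng proved that two external rays with the same itinerary land together, unless both land on the boundary of a Siegel disk or of one of its iterated preimages. We give a short proof of this theorem, carried out almost entirely on the circle of angles.
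\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial of degree $d\geq 2$ whose Julia set $J_f$ is connected and locally connected. The B\"ottcher coordinate identifies the basin of infinity with $\C\setminus\ol{\mathbb D}$, and the radial half-lines correspond to the \emph{external rays} $R(\theta)$, $\theta\in\T=\mathbb R/\mathbb Z$. By Carath\'eodory's theorem, the inverse of this coordinate extends continuously to the unit circle. Thus $R(\theta)$ lands at a point $\gamma(\theta)$, and $\gamma:\T\to J_f$ is a continuous surjection with
$$f\circ\gamma=\gamma\circ\sigma,\qquad\text{where }\sigma(\theta)=d\theta \bmod \mathbb Z.$$
To describe the dynamics on $J_f$, one therefore has to decide which angles have the same landing point.

A \emph{critical portrait} of $f$ cuts $\T$ into $d$ pieces, and the \emph{itinerary} of an angle lists the pieces visited by its orbit; see Section~\ref{sec:portraits}. Bielefeld, Fisher and Hubbard \cite{BFH92} showed that equal itineraries force equal landing points when all critical points are strictly preperiodic. Poirier \cite{Po09} treated all postcritically finite polynomials, and Kiwi \cite{Ki05} studied the question for polynomials with all cycles repelling. The general locally connected case is due to Zeng \cite[Theorem 1.2]{Ze20}.

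\subsection{Our results}
We give a new proof of Zeng's theorem, in a slightly more precise form. Throughout, a \emph{Fatou domain} is a bounded component of the Fatou set.

\begin{thm}[Main Theorem]\label{thm:main}
Let $f$ be a polynomial of degree $d\geq2$ with connected and locally connected Julia set. Let $A$ be the set of angles having a given itinerary with respect to a critical portrait of $f$. Then either the rays $R(\theta)$, $\theta\in A$, all land at one point, or they all land on the boundary of one Fatou domain, which some iterate of $f$ maps onto a Siegel disk.
\end{thm}

As in \cite{Ze20}, this implies a theorem of Blokh and Levin \cite[Theorem C]{BL02}.

\begin{cor}\label{cor:wandering}
For such $f$, the forward images of a non-degenerate continuum in $J_f$ cannot be pairwise disjoint.
\end{cor}

The proof in \cite{Ze20} replaces $f$ by a topological polynomial, constructs regulated arcs, and shows that the new map is injective on the pieces of a partition of the plane. It excludes wandering arcs by combining the density of branched points in such arcs with a bound on wandering branched points, and then analyzes an injective map of a possibly infinite tree.

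We avoid these constructions by counting angles. Suppose that two rays with the same itinerary land at different points. If no Fatou domain lies between them, then uncountably many ray pairs separate them, and almost all of these pairs share their itinerary. An elementary argument on the circle shows that this is impossible. So some Fatou domain lies between the two rays, and it only remains to follow its orbit. From complex dynamics we use just the classical facts (F1) and (F2) below.

Several ingredients have earlier sources. Lemma~\ref{lem:finite} is a form of Kiwi's bound for wandering polygons \cite{Ki02}. We prove it in full, using Thurston's area argument \cite{Th09} and the fact that a shrinking sector captures a critical value \cite{GM93,Ki02}. The idea of stopping when a sector first becomes small is also used in \cite[Section 2]{Ze20}. That an aperiodic itinerary yields a wandering polygon is a known observation; see for instance \cite[Observation 6.14]{AR17}. The projection $\pi_U$ below is the usual collapse of the limbs of a Fatou domain, and our treatment of attracting and parabolic domains follows the idea of \cite[Lemma 5.3]{Ze20}.

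\subsection{Outline of the paper}
Section~\ref{sec:portraits} recalls critical portraits and relates their pieces to Fatou domains. Section~\ref{sec:angles} contains the argument on the circle. Theorem~\ref{thm:main} and Corollary~\ref{cor:wandering} are proved in Section~\ref{sec:proof}.

\section{Critical portraits}\label{sec:portraits}

In this section we fix the definitions and prove two lemmas on the position of the pieces of a critical portrait.

All circles are oriented counterclockwise, and $(a,b)$ is the open arc from $a$ to $b$. A pair $\{a,b\}$ \emph{separates} a set if that set meets both $(a,b)$ and $(b,a)$. Two subsets of $\T$ are \emph{unlinked} if they are disjoint and no pair in one of them separates the other. A map that \emph{preserves cyclic order} is understood to be injective. We say that an angle lands where its ray does.

\subsection{Fatou domains}
We use the following classical facts; see \cite{DH84,Mi06}.
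\begin{enumerate}
\item[(F1)] Every Fatou domain $U$ is a Jordan domain, and $f:\partial U\to\partial f(U)$ is an orientation preserving covering of degree $\deg f|_U$. We call $U$ \emph{critical} if this degree is at least two.
\item[(F2)] Every Fatou domain is eventually periodic \cite{Su85}. A domain $U$ of period $p$ is a Siegel disk, or is attracting or parabolic. For a Siegel disk, $f^p|_{\partial U}$ is conjugate to an irrational rotation. In the other cases the cycle of $U$ contains a critical domain, and every backward orbit of $f^p|_{\partial U}$ is dense in $\partial U$.\footnote{Indeed, $f^p|_{\ol U}$ is conjugate to a Blaschke product whose Julia set is the whole unit circle; see for instance \cite{ERS20}. If it were not the whole circle, an arc of $\partial U$ would converge under iteration to the attracting or parabolic point. But at most countably many points of $J_f$ do so.}
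\end{enumerate}

Every point of $\partial U$ receives a ray, and these rays arrive in the cyclic order of their angles. Hence the two ends of any complementary arc of the closed set $\gamma^{-1}(\partial U)$ land at the same point. Extending $\gamma|_{\gamma^{-1}(\partial U)}$ by a constant over each such arc gives a continuous surjection
$$\pi_U:\T\to\partial U.$$
It is \emph{monotone}: its fibers are closed arcs or points, and three angles with distinct images have the same cyclic order as their images.

An angle $\theta$ \emph{supports} $U$ if it is the initial or the terminal point of a fiber of $\pi_U$; the point of a one-point fiber is both. Such an angle lands at $\pi_U(\theta)$, and its ray is adjacent to $U$ among the rays landing there. Equivalently, $\theta$ supports $U$ if $\pi_U$ is not constant near $\theta$, that is, if every neighborhood of $\theta$ contains angles landing at infinitely many points of $\partial U$. The last description shows that $\sigma(\theta)$ then supports $f(U)$.

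\subsection{Pieces and itineraries}
We follow the definition in \cite[Section 4]{Ze20}.

\begin{defi}
A \emph{critical portrait} of $f$ is a family of sets $\Theta\subset\T$, one for each critical point in $J_f$ and one for each critical Fatou domain, chosen as follows.
\begin{enumerate}
\item[(A1)] For a critical point $c\in J_f$, choose an angle $t$ landing at $f(c)$. Then $\Theta(c)$ consists of the angles in $\sigma^{-1}(t)$ that land at $c$.
\item[(A2)] For a critical domain $U$, choose an angle $t$ supporting $f(U)$. The preimages of $\gamma(t)$ in $\partial U$ are the \emph{marked points} of $U$. The set $\Theta(U)\subset\sigma^{-1}(t)$ consists of one angle supporting $U$ at each marked point. These angles are all initial points, or all terminal points, of their fibers.
\item[(A3)] For a cycle $(U_k)_{k\in\mathbb Z/p}$ containing a critical domain, first choose angles $t_k$ supporting $U_k$ with $\sigma(t_k)=t_{k+1}$. For each critical $U_k$, use $t=t_{k+1}$ in (A2).
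\end{enumerate}
\end{defi}

In (A3) the periodic points $\gamma(t_k)\in J_f$ are not critical, so $t_k\in\Theta(U_k)$ whenever $U_k$ is critical. Fix a critical portrait and put
$$E=\bigcup_\Theta\gamma(\Theta),\qquad V=\bigcup_\Theta\sigma(\Theta).$$
The set $E$ is finite, and $\#V\leq d-1$ because each $\sigma(\Theta)$ is a single angle.

Two angles outside $\bigcup\Theta$ belong to the same \emph{piece} if they separate none of the sets $\Theta$. In \cite{Ze20}, sets with a common angle are merged, which does not change the pieces. The merged sets are pairwise unlinked and satisfy $\sum(\#\Theta-1)=d-1$, so there are $d$ pieces $I_1,\dots,I_d$. The two ends of each complementary arc of a piece have the same image under $\sigma$. So the length of each piece is a positive multiple of $1/d$, and hence equals $1/d$. This gives the usual description of the partition:
\begin{enumerate}
\item[(P)] The pieces are open and pairwise unlinked. The map $\sigma$ sends each of them homeomorphically onto the complement of a subset of $V$, preserving cyclic order.
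\end{enumerate}
If the orbit of $\theta$ avoids $\bigcup\Theta$, its \emph{itinerary} is the sequence $s_0s_1\cdots$ with $\sigma^n(\theta)\in I_{s_n}$.

\subsection{Pieces and Fatou domains}
The marked points of a critical domain $U$ divide $\partial U$ into \emph{fundamental arcs}. We take these half-open: of the form $[z,z')$ if $\Theta(U)$ consists of initial points, and $(z,z']$ otherwise. For a non-critical $U$, the only fundamental arc is $\partial U$ itself. In both cases:
\begin{itemize}
\item $f$ maps each fundamental arc onto $\partial f(U)$, preserving cyclic order;
\item $\pi_U$ maps each piece into one fundamental arc.
\end{itemize}
The second property holds because, for critical $U$, a piece lies in one component of $\T\setminus\Theta(U)$.

\begin{lem}\label{lem:piece}
Suppose that $\gamma(a),\gamma(b)\notin E$, and that these points either coincide or lie in one fundamental arc of a Fatou domain $U$. Then $a$ and $b$ belong to the same piece.
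\end{lem}
\begin{proof}
Assume $a\neq b$. Let $L$ be the union of $\ol{R(a)}$, $\ol{R(b)}$ and, if the landing points differ, a crosscut of $U$ joining them. The rays with angles in $(a,b)$ and those with angles in $(b,a)$ lie on opposite sides of $L$.

The closed rays of any $\Theta$ miss $L$, and their landing points can be joined in $\C\setminus L$. For $\Theta(c)$ they coincide. For $\Theta(U')$ they are joined through $U'$, unless $U'$ contains the crosscut. In that case they are joined along $\partial U$, because no marked point lies between $\gamma(a)$ and $\gamma(b)$ in the fundamental arc. So $\{a,b\}$ separates no $\Theta$.
\end{proof}

\begin{lem}\label{lem:commute}
If $\pi_U$ is not constant on a piece $I$, then $\pi_{f(U)}\circ\sigma=f\circ\pi_U$ on $I$.
\end{lem}
\begin{proof}
Let $\beta$ be the fundamental arc containing $\pi_U(I)$, and let $S$ be the set of angles landing on $\beta\setminus E$. Choose $\theta_1,\theta_2\in I$ with different projections. Since $\beta$ is half-open or is all of $\partial U$, it has subarcs on both sides of $\{\pi_U(\theta_1),\pi_U(\theta_2)\}$. Hence $\{\theta_1,\theta_2\}$ separates $S$. By Lemma~\ref{lem:piece}, $S$ lies in a single piece, and by (P) that piece is $I$.

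Now let $\theta\in I$. Take any arc $(w,w')\subset\partial f(U)$ that contains $f(\pi_U(\theta))$ and has distinct endpoints outside $f(E)$. The preimages of $w,w'$ in $\beta$ are the landing points of some $a,a'\in S$. Then $\theta\in(a,a')$, because $f|_\beta$ preserves cyclic order and $\pi_U$ is monotone. By (P), $\sigma(\theta)\in(\sigma(a),\sigma(a'))$. As $\sigma(a)$ and $\sigma(a')$ land at $w$ and $w'$, we get $\pi_{f(U)}(\sigma(\theta))\in[w,w']$. Shrinking the arc proves the formula.
\end{proof}

\section{Angles with a common itinerary}\label{sec:angles}

The arguments of this section take place on the circle. They use only (P) and the bound $\#V\leq d-1$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The sets of angles with two different itineraries are unlinked.
\item Let $g=\sigma^p$ with $p\geq1$. If the distance between $g^k(a)$ and $g^k(b)$ tends to zero, then $g^k(a)=g^k(b)$ for large $k$.
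\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $n$ be the first place where the itineraries differ. Then $\sigma^n$ preserves cyclic order on the union of the two sets and sends them into different pieces.

(2) The map $g$ multiplies all sufficiently small distances by $d^p$.
\end{proof}

\begin{lem}\label{lem:finite}
An itinerary that is not eventually periodic is shared by at most $2d$ angles.
\end{lem}
\begin{proof}
Let $B$ consist of $k\geq3$ angles with this itinerary, and put $B_n=\sigma^n(B)$. The sets $B_n$ have different itineraries, so they are pairwise unlinked. Call the components of $\T\setminus B_n$ the \emph{holes} of $B_n$. By (P), each hole $(a,b)$ of $B_n$ has a \emph{successor} $(\sigma(a),\sigma(b))$, and this is a bijection onto the holes of $B_{n+1}$. If the successor misses $V$, the inverse branch given by (P) maps it onto $(a,b)$, so it is $d$ times as long as $(a,b)$.

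Let $\epsilon$ be the least length of a hole of $B$. Call a hole \emph{long} if its length is at least $\epsilon$, and \emph{short} otherwise. If $B_n$ has three long holes, its convex hull in the closed unit disk contains a triangle whose area is bounded below in terms of $\epsilon$. These hulls are disjoint, so there is a first time $N$ at which $B_N$ has at most two long holes.

Follow the $k$ holes of $B$ through their successors. At least $k-2$ of them become short by time $N$. At the first moment when one of them is short, its length has just decreased, so it contains a point of $V$. Thus $B_1,\dots,B_N$ have altogether at least $k-2$ short holes meeting $V$.

The holes of $B_N$ are disjoint, so they account for at most $\#V$ of these. We claim that the short holes of $B_1,\dots,B_{N-1}$ are also pairwise disjoint. Let $m,n<N$ be distinct. Let $H$ be the hole of $B_m$ containing $B_n$, and $H'$ the hole of $B_n$ containing $B_m$. Every hole of $B_n$ other than $H'$ lies in $H$, and one of these is long, so $H$ is long. Likewise $H'$ is long. Hence the short holes of $B_n$ lie in $H$, while those of $B_m$ are disjoint from $H$. This proves the claim, and $k-2\leq2\,\#V\leq 2d-2$.
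\end{proof}

\begin{prop}\label{prop:pairs}
Suppose that $a\neq b$ have the same itinerary, and that infinitely many angles share it. Then the pairs $\sigma^n\{a,b\}$, $n\geq0$, are not pairwise unlinked.
\end{prop}
\begin{proof}
Suppose that they are. By Lemma~\ref{lem:finite}, after replacing $a,b$ by iterates, we may assume that their itinerary has a period $p$. Then $g=\sigma^p$ maps the set $A$ of angles with this itinerary into itself, preserving cyclic order.

Put $a_k=g^k(a)$ and $b_k=g^k(b)$, so that $a_k\neq b_k$. By Lemma~\ref{lem:basic}(2), along some subsequence $a_k$ and $b_k$ converge to distinct limits. Take two late indices $n<m$ of this subsequence. Then $a_m$ is close to $a_n$, $b_m$ is close to $b_n$, and the two pairs are unlinked. So, after exchanging $a$ and $b$ if necessary, the angles
$$a_n,\ a_m,\ b_m,\ b_n$$
occur in this cyclic order.

The map $h=g^{m-n}$ sends $a_n$ to $a_m$ and $b_n$ to $b_m$, and it preserves cyclic order on $A$. Hence the arcs $[h^j(a_n),h^j(b_n)]$ decrease with $j$. So $h^j(a_n)$ converges, and $h^j(a_m)=h^{j+1}(a_n)$ has the same limit. Lemma~\ref{lem:basic}(2) gives $h^j(a_n)=h^j(a_m)$ for large $j$, although $h$ is injective on $A$.
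\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $A$ be the set of angles with itinerary $s_0s_1\cdots$. We first find a Fatou domain between any two rays of $A$ that land apart, and then identify that domain.

We use the unicoherence of the plane: if $\C$ is the union of two closed connected sets $Y_1,Y_2$, then $Y_1\cap Y_2$ is connected.\footnote{Otherwise some continuous $u:\C\to[0,1]$ maps $Y_1\cap Y_2$ onto $\{0,1\}$. The function equal to $e^{\pi iu}$ on $Y_1$ and to $e^{-\pi iu}$ on $Y_2$ has a continuous logarithm. This logarithm differs by a constant from $\pi iu$ on $Y_1$ and from $-\pi iu$ on $Y_2$. So $u$ is constant on $Y_1\cap Y_2$, a contradiction.}

\begin{prop}\label{prop:between}
If $\theta_1,\theta_2\in A$ land at different points, then $\pi_U(\theta_1)\neq\pi_U(\theta_2)$ for some Fatou domain $U$.
\end{prop}
\begin{proof}
Suppose not. Put $T_1=[\theta_1,\theta_2]$ and $T_2=[\theta_2,\theta_1]$. Let $X_j$ be the union of the closed rays with angles in $T_j$; it is closed and connected. For each Fatou domain $U$, some fiber of $\pi_U$ contains one of the arcs $T_1,T_2$. All other fibers lie in the other arc, so $\partial U$ lies in $X_1$ or in $X_2$. Add each $U$ to exactly one set $X_j$ that contains its boundary, and call the enlarged sets $Y_1,Y_2$.

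These sets are connected and cover $\C$. They are closed, because a disk that misses $X_j$ and meets a domain added to $X_j$ is contained in that domain. Therefore
$$Y_1\cap Y_2=R(\theta_1)\cup R(\theta_2)\cup Z,\qquad\text{where } Z=\gamma(T_1)\cap\gamma(T_2),$$
is connected. Collapsing the two rays to their landing points shows that $Z$ is connected. It contains the distinct points $\gamma(\theta_1)$ and $\gamma(\theta_2)$, so it is uncountable.

Remove from $Z$ these two points, the eventually periodic points, and the points whose orbits meet $E$. This is a countable set. Each remaining point $z$ is the landing point of some $a\in(\theta_1,\theta_2)$ and some $b\in(\theta_2,\theta_1)$. By Lemma~\ref{lem:piece}, applied at each $f^n(z)$, the angles $a$ and $b$ have a common itinerary. Since $\{\theta_1,\theta_2\}$ separates them, Lemma~\ref{lem:basic}(1) gives $a,b\in A$. In particular, $A$ is infinite.

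For any one such $z$, the pairs $\sigma^n\{a,b\}$ land at the distinct points $f^n(z)$, so they are pairwise unlinked. This contradicts Proposition~\ref{prop:pairs}.
\end{proof}

\begin{prop}\label{prop:siegel}
If $\pi_U$ is not constant on $A$, then some iterate of $U$ is a Siegel disk, and every angle in $A$ supports $U$.
\end{prop}
\begin{proof}
Write $U_n=f^n(U)$ and $\pi_n=\pi_{U_n}$. Choose $\theta_1,\theta_2\in A$ with $\pi_0(\theta_1)\neq\pi_0(\theta_2)$, and put
$$z_n=\pi_n(\sigma^n(\theta_1)),\qquad z_n'=\pi_n(\sigma^n(\theta_2)).$$
These two points lie in one fundamental arc of $U_n$. If they are distinct, Lemma~\ref{lem:commute} gives
\begin{equation}\label{eq:commute}
\pi_{n+1}\circ\sigma=f\circ\pi_n\quad\text{on }I_{s_n}.
\end{equation}
Then $z_{n+1}=f(z_n)$ and $z'_{n+1}=f(z'_n)$ are again distinct, as $f$ is injective on fundamental arcs. By induction, \eqref{eq:commute} holds and $z_n\neq z_n'$ for all $n$. By (F2), some $U_N$ is periodic, say of period $p$.

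Suppose that $U_N$ is attracting or parabolic. For $n\geq N$, let $t_n$ be the angle chosen for $U_n$ in (A3), and put $w_n=\gamma(t_n)$. Cut $\partial U_n$ at $w_n$ to obtain a linear order. Near $w_n$ the map $f$ is an orientation preserving homeomorphism, so there are two possibilities.
\begin{itemize}
\item Several rays land at each $w_n$. Then the $t_n$ are all initial and not terminal, or all terminal and not initial. Accordingly, we make $w_n$ the least or the greatest point of $\partial U_n$.
\item Only $R(t_n)$ lands at $w_n$. Since $t_n$ has no itinerary, $z_n$ and $z_n'$ never equal $w_n$, and we leave $w_n$ out of the order.
\end{itemize}
In both cases the closed interval between $z_n$ and $z_n'$ lies in one fundamental arc, and $f$ maps it increasingly onto the interval between $z_{n+1}$ and $z'_{n+1}$. So no image under $f^{kp}$ of the open interval between $z_N$ and $z_N'$ contains $w_N$. This contradicts (F2). Hence $U_N$ is a Siegel disk.

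Now let $\theta\in A$ be arbitrary, and let $W_k$ be the fiber of $\pi_N$ containing $\sigma^{N+kp}(\theta)$. By \eqref{eq:commute}, these fibers lie over the successive points of an orbit of $f^p|_{\partial U_N}$. That orbit is infinite, so the $W_k$ are disjoint and their lengths tend to zero. Let $a$ be an endpoint of $W_0$. Then $\sigma^{kp}(a)$ supports $U_N$ and lands on the same orbit, so it lies in $W_k$. By Lemma~\ref{lem:basic}(2),
$$\sigma^{N+kp}(\theta)=\sigma^{kp}(a)\quad\text{for large }k.$$
Thus $\sigma^n(\theta)$ supports $U_n$ for some $n$. If $\pi_0$ were constant near $\theta$, then by \eqref{eq:commute} and the openness of the pieces, every $\pi_n$ would be constant near $\sigma^n(\theta)$. So $\theta$ supports $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\gamma$ is not constant on $A$, Proposition~\ref{prop:between} gives a Fatou domain $U$ such that $\pi_U$ is not constant on $A$. By Proposition~\ref{prop:siegel}, some iterate of $U$ is a Siegel disk and $\gamma(A)\subset\partial U$.
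\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wandering}]
Suppose that the images of a non-degenerate continuum $C\subset J_f$ are pairwise disjoint. After replacing $C$ by an iterate, none of them meets $E$. The compact sets $\gamma(\ol{I_i})$ cover $J_f$, and by Lemma~\ref{lem:piece} they overlap only in $E$. Hence each $f^n(C)$ meets just one of them, and all angles landing on $C$ have the same itinerary. By Theorem~\ref{thm:main}, some $f^n(C)$ lies in the boundary of a Siegel disk, and so contains an arc of that boundary. But the images of an arc under an irrational rotation are not pairwise disjoint.
\end{proof}

\end{document}
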